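# Downward Löwenheim–Skolem is dependent choice plus two independent drinker principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirst and Zeng decomposed the downward Löwenheim–Skolem theorem (DLS), over a constructive base, into two "blurred" choice axioms and two blurred drinker principles, BDP and BEP. They conjectured that DLS does not imply countable choice. We show that DLS implies full dependent choice (DC), so that DLS is equivalent to DC + BDP + BEP. We prove that none of these three principles follows from the other two, and that DLS does not imply Markov's principle. This decides all five of their numbered conjectures. We also obtain the exact decomposition for uncountable signatures, which they left open.

## 1. Introduction

### 1.1 The principles

We write LEM for excluded middle, MP for Markov's principle, DC for dependent choice, and CC for countable choice. CC$_{\mathbb N}$ is countable choice with values in $\mathbb N$.

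Let $K$ be an inhabited type. The following principles are from [KZ]. Each is asserted for all inhabited types $A$ and all predicates $P$ or relations $R$.

- **BDP$^K$.** There is $f:K\to A$ with $(\forall k\,P(fk))\to\forall x\,P(x)$.
- **BEP$^K$.** There is $f:K\to A$ with $(\exists x\,P(x))\to\exists k\,P(fk)$.
- **BAC$_K$.** If $\forall k{:}K\,\exists x{:}A\,R(k,x)$, there is $f:K\to A$ with $\forall k\,\exists l\,R(k,fl)$.
- **DDC$^K$.** If $R$ is directed, meaning $\forall x,y\,\exists z\,(R(x,z)\wedge R(y,z))$, there is $f:K\to A$ such that the relation $R(fk,fl)$ on $K$ is directed.

For $K=\mathbb N$ these are called **BDP**, **BEP**, **BCC** and **DDC**. There are two further blurred choice axioms.

- **BDC.** If $\forall x\,\exists y\,R(x,y)$, there is $f:\mathbb N\to A$ with $\forall n\,\exists m\,R(fn,fm)$.
- **BDC$^2$.** If $\forall x,y\,\exists z\,R(x,y,z)$, there is $f:\mathbb N\to A$ with $\forall n,m\,\exists l\,R(fn,fm,fl)$.

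**DLS** says that every inhabited structure for a countable signature has a countable elementary submodel. Call $K$ *admissible* if $\mathbb N$ and $K\times K$ are retracts of $K$. For such $K$, **DLS$_K$** is the corresponding statement at size $K$, defined in §2.

### 1.2 Best previous results

Over ZF, DLS is equivalent to DC [BBJ, E, Ka]. For an infinite well-ordered cardinal $\kappa$, DLS$_\kappa$ is equivalent to DC together with choice for $\kappa$-indexed families [E, Ka].

The best constructive result is the main theorem of Kirst and Zeng [KZ, §8]:
$$\mathrm{DLS}\iff \mathrm{DDC}+\mathrm{BCC}+\mathrm{BDP}+\mathrm{BEP}\iff \mathrm{BDC}^2+\mathrm{BDP}+\mathrm{BEP}.$$
They obtain DLS $\iff$ DC + BDP + BEP only under the additional hypothesis CC$_{\mathbb N}$. In [KZ, §10] they make five conjectures:

1. BDP does not imply MP.
2. BCC does not imply CC$_{\mathbb N}$.
3. DDC does not imply BCC.
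4. BDC$^2$ does not imply CC$_{\mathbb N}$.
5. DLS, in an equivalent form called OBDC$^2$, implies neither MP nor CC$_{\mathbb N}$.

In particular, they leave open whether DLS implies LEM. For larger $K$ they derive the four principles above from DLS$_K$, and leave the converse open [KZ, §9, §11.4].

### 1.3 New results

**Theorem A.** Constructively:

1. BCC is equivalent to CC. Each of DDC, BDC and BDC$^2$ is equivalent to DC.
2. **DLS is equivalent to DC + BDP + BEP.**

**Theorem B.**

1. **None of DC, BDP and BEP follows from the other two.**
2. DLS does not imply MP, and hence does not imply LEM. Every propositional scheme that follows from DLS is intuitionistically provable.
3. Let $X$ be a zero-dimensional Lindelöf Hausdorff space. Then DLS holds in sheaves over $X$ if and only if $X$ is hereditarily separable and hereditarily Lindelöf.

**Theorem C.**

1. Constructively, for every admissible $K$,
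$$\mathrm{DLS}_K\iff \mathrm{DDC}^K+\mathrm{BAC}_K+\mathrm{BDP}^K+\mathrm{BEP}^K.$$
2. None of the four conjuncts can be omitted from this general statement.
3. DC + BAC$_K$ + BDP$^K$ + BEP$^K$ implies DLS$_K$. In general DLS$_K$ does not imply DC.

Thus Conjecture 1 and the first half of Conjecture 5 are true. Conjectures 2, 3, 4 and the second half of Conjecture 5 are false. Theorem C(3) shows that the assumptions proposed in [KZ, §11.4] for uncountable signatures are sufficient, but that one of them is not necessary.

## 2. Conventions

**Base theory.** As in [KZ], we reason intuitionistically with a type of propositions, function types, inductive types and subset types $\{x:A\mid P(x)\}$. Our derivations use neither extensionality nor proof irrelevance. Choice along a finite list is provable by induction.

We also use ordinary minimisation:

> $(\mu)$ If $b:\mathbb N\times\mathbb N\to\{0,1\}$ and $\forall n\,\exists m\;b(n,m)=1$, there is $\mu:\mathbb N\to\mathbb N$ with $b(n,\mu n)=1$ for all $n$.

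This is the principle CC$^\Delta_{\mathbb N}$ admitted in [KZ, §2.2]. It is a theorem of Rocq's type theory, of the intuitionistic set theory IZF, and of the internal logic of toposes with natural numbers.

**Non-derivability.** We prove non-derivability by giving classical set-theoretic models or sheaf models constructed in ZFC. These results concern intuitionistic higher-order logic with subset types, and apply to any base theory that these models interpret. Theorem B also applies to IZF, by [F]. We do not prove a soundness theorem for Rocq's particular type theory.

**Structures.** Formulas use $\bot,\wedge,\vee,\to,\forall,\exists$. As in [KZ], there is no built-in equality, and relations need not be decidable. A map $h:M_0\to M$ is *elementary* if
$$M_0\models\varphi(\vec a)\iff M\models\varphi(h\vec a)$$
for all $\varphi$ and $\vec a$.

**Size.** A type $T$ is a *retract* of $K$ if there are $i:T\to K$ and $j:K\to T$ with $j(i(t))=t$ for all $t$. It is *$K$-small* if $1+T$ is a retract of $K$.

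Let $K$ be admissible. Then $K$ is itself $K$-small. Lists over $K$ form a retract of $K$: code the length together with the iterated pairing of the entries. Using Polish notation, the terms and the formulas over a $K$-small signature also form retracts of $K$. Parsing uses only arities, so it does not require decidable equality on $K$.

**DLS$_K$** states that every inhabited structure $M$ for a $K$-small signature admits an elementary map from a structure with domain $K$.

It is enough to find such a structure on a retract $T$ of $K$. Indeed, put $f(\vec k)=i(f(j\vec k))$ and $r(\vec k)\iff r(j\vec k)$. Then $j$ is surjective, commutes with the functions, and preserves and reflects the relations. So $j$ is elementary.

In [KZ], "countable" means "a retract of $\mathbb N$". Hence DLS$_{\mathbb N}$ is DLS. The types considered in [KZ, §9] are isomorphic to their own type of formulas, and are therefore admissible.

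## 3. The blurred choice axioms collapse

We prove Theorem A(1). The idea is to apply a blurred axiom to a type all of whose elements are correct witnesses. Locating the witness for a given index then becomes a decidable problem.

**BCC $\iff$ CC.** A choice function is a blurred choice function, so CC implies BCC.

Conversely, suppose $\forall n\,\exists a\,R(n,a)$. Put
$$T=\{(n,a):\mathbb N\times A\mid R(n,a)\}.$$
Then $\forall n\,\exists t{:}T\;\pi_1t=n$. By BCC there is $f:\mathbb N\to T$ with $\forall n\,\exists m\;\pi_1(fm)=n$. This equation between natural numbers is decidable. So $(\mu)$ gives $\mu$ with $\pi_1(f(\mu n))=n$. The function $n\mapsto\pi_2(f(\mu n))$ is a choice function for $R$.

For the remaining equivalences we prove
$$\mathrm{DC}\Rightarrow\mathrm{BDC}^2\Rightarrow\mathrm{DDC}\Rightarrow\mathrm{BDC}\Rightarrow\mathrm{DC}.$$
The first two implications are in [KZ].

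Write $A^+$ for the type of nonempty lists over $A$. A sequence $(s_n)$ in $A^+$ has a *flattening* $f:\mathbb N\to A$, whose values are exactly the entries of the lists $s_n$. Namely, let $f\langle n,i\rangle$ be the $i$-th entry of $s_n$, or its first entry if $i$ is out of range.

**DC $\Rightarrow$ BDC$^2$.** Suppose $\forall x,y\,\exists z\,R(x,y,z)$. For $s,t\in A^+$, let $S(s,t)$ say that every entry of $s$ occurs in $t$ and that $\forall x,y\in s\,\exists z\in t\,R(x,y,z)$. By finite choice, $S$ is total.

Take an $S$-path $(s_n)$. Any two values of its flattening lie in a common $s_n$, and so have a witness in $s_{n+1}$.

**BDC$^2$ $\Rightarrow$ DDC.** Apply BDC$^2$ to the ternary relation $R(x,z)\wedge R(y,z)$.

**DDC $\Rightarrow$ BDC.** Let $R$ be total on $A$. On $A^+$ put
$$S(s,t)\iff\forall x\in s\,\exists y\in t\,R(x,y).$$
This relation is directed: given $s$ and $s'$, choose an $R$-successor for each entry of their concatenation. DDC gives a sequence $(s_n)$ that in particular satisfies $\forall n\,\exists m\,S(s_n,s_m)$. Its flattening witnesses BDC for $R$.

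**BDC $\Rightarrow$ DC.** We first derive CC. Suppose $\forall n\,\exists a\,R(n,a)$. Let $T$ be the type of lists $s$ such that $R(i,s_i)$ holds for all $i<|s|$. It contains the empty list, and the relation $|s|<|t|$ is total on it.

BDC gives $f:\mathbb N\to T$ with $\forall m\,\exists m'\;|fm|<|fm'|$. By induction, $\forall n\,\exists m\;n<|fm|$. By $(\mu)$ there is $\mu$ with $n<|f(\mu n)|$. Then $n\mapsto(f(\mu n))_n$ is a choice function. So CC holds.

Now let $R$ be total on an inhabited type $A$. BDC gives $f$ with $\forall n\,\exists m\,R(fn,fm)$. CC gives $g:\mathbb N\to\mathbb N$ with $R(fn,f(gn))$ for all $n$. Then $n\mapsto f(g^n(0))$ is an $R$-path. ∎

This is consistent with the observation in [KZ] that the single instance of BCC with $A=\mathbb N$ is provable while CC$_{\mathbb N}$ is not. Our proof uses BCC at a subset type. Kirst and Zeng use subset types in the same way to derive LEM from the drinker paradox.

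## 4. The decomposition at every size

We prove Theorem C(1). The first direction is due to [KZ]. The second adapts their step relation to families indexed by $K$.

### 4.1 From DLS$_K$ to the four principles

Use binary relation symbols $r_k$ for $k:K$. In each case below, interpret them on $A$ as indicated and take an elementary map $h:K\to A$.

- Given $P$, let $r_k(x,y)$ mean $P(x)$. Elementarity for $\forall x\,r_k(x,x)$ and $\exists x\,r_k(x,x)$ shows that $h$ witnesses BDP$^K$ and BEP$^K$.
- Given a directed $R$, let every $r_k$ be $R$. Directedness is a first-order sentence, so $h$ witnesses DDC$^K$.
- Given $\forall k\,\exists x\,R(k,x)$, let $r_k(x,y)$ mean $R(k,x)$. Elementarity for the sentences $\exists x\,r_k(x,x)$ shows that $h$ witnesses BAC$_K$.

### 4.2 From the four principles to DLS$_K$

Let $M$ be an inhabited structure, and let $\mathcal E$ be the inhabited type $K\to M$. For $u,v\in\mathcal E$, write $u\subseteq v$ if $\forall k\,\exists l\;uk=vl$.

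Let $(p_0,p_1):K\to K\times K$ be the retraction. For $F:K\to\mathcal E$ define
$$\textstyle(\bigcup F)(k)=F(p_0k)(p_1k).$$
The values of $\bigcup F$ are exactly the values of the families $Fk$. Since $\{0,1\}$ is a retract of $K$, we also have binary unions.

Say that $v\in\mathcal E$ *tests* a predicate $P$ on $M$ if
$$(\forall k\,P(vk))\to\forall x\,P(x)\qquad\text{and}\qquad(\exists x\,P(x))\to\exists k\,P(vk).$$
If $v$ tests $P$ and $v\subseteq v'$, then $v'$ tests $P$. Every predicate is tested by some $v$: take the union of the families supplied by BDP$^K$ and BEP$^K$.

Call a predicate *$u$-definable* if it is equivalent to one of the form
$$x\mapsto\ M\models\varphi(x,uk_1,\dots,uk_n).$$
The pairs $(\varphi,\vec k)$ can be enumerated by $K$. So, up to equivalence, the $u$-definable predicates form a family $(P^u_k)_{k:K}$. If $u\subseteq u'$, then every $u$-definable predicate is $u'$-definable, by finite choice.

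Define
$$S(u,v)\iff u\subseteq v\text{ and }v\text{ tests every }u\text{-definable predicate}.$$

**Step 1: $S$ is directed.** Given $u_1,u_2$, put $u=u_1\cup u_2$. For every $k$, some member of $\mathcal E$ tests $P^u_k$. By BAC$_K$ there is $F:K\to\mathcal E$ such that each $P^u_k$ is tested by some $Fl$. Then $v=u\cup\bigcup F$ satisfies $S(u_1,v)$ and $S(u_2,v)$.

**Step 2: some $w$ tests every $w$-definable predicate.** By DDC$^K$, take $F:K\to\mathcal E$ such that the relation $S(Fk,Fl)$ is directed. Put $w=\bigcup F$.

Since $S$ implies inclusion, induction on lists shows that any finitely many values of $w$ are values of a single $Fk$. So each $w$-definable predicate is $Fk$-definable for some $k$. Take $l$ with $S(Fk,Fl)$. Then $Fl$ tests the predicate, and hence so does $w$.

**Step 3: the term model.** Add constants $c_k$ for $k:K$, and let $T$ be the type of closed terms. It is a retract of $K$. Let $h:T\to M$ be evaluation, with $h(c_k)=wk$. Make $T$ a structure by interpreting function symbols syntactically and setting
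$$T\models r(\vec t)\iff M\models r(h\vec t).$$

We show by induction on formulas that $h$ is elementary. The atomic and propositional cases are immediate.

For a quantifier applied to $\psi$, let $P(x)$ be $M\models\psi(x,h\vec t)$. This predicate is $w$-definable: substitute $\vec t$ into $\psi$ and regard the new constants as parameters. So $w$ tests $P$. Every value of $w$ is a value of $h$, and therefore
$$\forall t\,P(ht)\iff\forall x\,P(x),\qquad\exists t\,P(ht)\iff\exists x\,P(x).$$
The induction hypothesis for $\psi$ now gives both quantifier cases. This proves Theorem C(1). ∎

**Proof of Theorem A(2).** Take $K=\mathbb N$. By Theorem A(1), DDC + BCC is equivalent to DC + CC, which is equivalent to DC. ∎

## 5. Sheaf models

From now on we work in ZFC. All spaces are Hausdorff and zero-dimensional, that is, they have a base of clopen sets. We use the standard semantics of the topos $\mathrm{Sh}(X)$ [FS]. A principle about all types holds when it holds for every sheaf over every open subset of $X$. This covers types that depend on parameters.

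Existential statements need witnesses only locally. In particular, an inhabited sheaf has a section near each point. A section of $A^{\mathbb N}$ over an open set $W$ is a sequence $(a_n)$ of sections of $A$ over $W$.

A predicate on $A$ over $W$ is a subsheaf $P\subseteq A|_W$. Write $P_z\subseteq A_z$ for the stalks and $a(z)$ for the germ of $a$ at $z$. Put
$$\begin{aligned}
E&=\{z\in W:P_z\neq\emptyset\},& E'&=\{z\in W:\exists n\;a_n(z)\in P_z\},\\
Z&=\{z\in W:P_z\neq A_z\},& Z'&=\{z\in W:\exists n\;a_n(z)\notin P_z\}.
\end{aligned}$$
The truth values of $\exists x\,P(x)$ and $\exists n\,P(a_n)$ are $E$ and $E'$. The truth values of $\forall x\,P(x)$ and $\forall n\,P(a_n)$ are $W\setminus\overline Z$ and $W\setminus\overline{Z'}$. Consequently:

> $(*)$ The sequence $(a_n)$ witnesses BEP for $P$ over $W$ if and only if $E'=E$. It witnesses BDP for $P$ over $W$ if and only if $Z'$ is dense in $Z$.

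An indexed family of sets is *discrete* if each point has a neighbourhood meeting the sets for at most one index. A discrete family of clopen sets is pairwise disjoint and has clopen union. Consider two properties of $X$.

- **(U)** Every open cover is refined by a partition into open sets.
- **(S)** For every $Z\subseteq X$ and every choice of open sets $V_z\ni z$ for $z\in Z$, there are sets $D_n\subseteq Z$ ($n\in\mathbb N$) such that $\bigcup_nD_n$ is dense in $Z$ and, for each $n$, there is a discrete family $(C_z)_{z\in D_n}$ of clopen sets with $z\in C_z\subseteq V_z$.

**Lemma 1.**

1. If $X$ satisfies (U), then DC holds in $\mathrm{Sh}(X)$.
2. If $X$ is hereditarily Lindelöf, then BEP holds.
3. If $X$ satisfies (S), then BDP holds.

The gluing in (1) and (2) follows the familiar arguments for choice and Kripke's schema over Baire space [Ms].

*Proof.* Let $A$ be an inhabited sheaf over an open set. Each point of that set has a clopen neighbourhood $W$ inside it with a section $a_*\in A(W)$. It suffices to find witnesses over such $W$.

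(1) Let $R$ be total, and put $a_0=a_*$. Given $a_n$, totality supplies an open cover of $W$, on each member of which $a_n$ has an $R$-successor. Add $X\setminus W$ to this cover and apply (U). This refines the cover of $W$ to an open partition. Glue the successors along it to obtain $a_{n+1}\in A(W)$. The sequence $(a_n)$ is an $R$-path over $W$.

(2) Every $z\in E$ has a clopen neighbourhood in $W$ that carries a section of $P$. Countably many of these neighbourhoods cover $E$. Extend each of the corresponding sections to $W$ by using $a_*$ on the complement. Enumerate these extensions together with $a_*$. Then $E'=E$.

(3) For each $z\in Z$ choose an open $V_z\subseteq W$ containing $z$, and $b_z\in A(V_z)$ with $b_z(z)\notin P_z$. Apply (S). Let $a_n$ equal $b_z$ on $C_z$ for $z\in D_n$, and equal $a_*$ on the rest of $W$. These pieces form an open partition of $W$, so $a_n$ is a section. We have $D_n\subseteq Z'$ for every $n$. So $Z'$ is dense in $Z$. ∎

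**Lemma 2.** Suppose BEP holds in $\mathrm{Sh}(X)$, and let $V\subseteq X$ be open. Then each point of $X$ has a clopen neighbourhood $W$ such that $V\cap W$ is a countable union of clopen sets.

*Proof.* Regard $V$ as a subsheaf of $1$. Take $A=1+V$, and let $P$ be the second summand. Choose a clopen neighbourhood $W$ of the given point over which a sequence $(a_n)$ witnesses BEP.

Each $a_n$ partitions $W$ into two clopen sets, according to the summand in which it lies. So $E'$ is a countable union of clopen sets. By $(*)$, it equals $E=V\cap W$. ∎

**Proposition 3.** Let $X$ be Lindelöf. In $\mathrm{Sh}(X)$:

1. DC holds.
2. BEP holds if and only if $X$ is hereditarily Lindelöf.
3. BDP holds if and only if $X$ is hereditarily separable.

*Proof.* (1) Refine a given open cover to a countable clopen cover. Subtract from each member the union of its predecessors. This proves (U).

(2) One direction is Lemma 1(2). Conversely, suppose BEP holds, and let $V$ be open. Countably many of the neighbourhoods in Lemma 2 cover $X$. So $V$ is a countable union of clopen sets, and is therefore Lindelöf. A space all of whose open subsets are Lindelöf is hereditarily Lindelöf.

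(3) A hereditarily separable space satisfies (S), with each $D_n$ containing at most one point. So BDP holds by Lemma 1(3).

Conversely, suppose BDP holds, and let $Y\subseteq X$ be nonempty. Let $A$ be the sheaf of locally constant functions into the set $Y$. Define a subsheaf by
$$P_x=Y\setminus\{x\}.$$
This is a subsheaf because $\{x:x\ne y\}$ is open for each $y\in Y$.

Each point has a clopen neighbourhood $W$ over which some $(a_n)$ witnesses BDP for $P$. Here
$$Z=Y\cap W,\qquad Z'=\{x\in W:\exists n\;a_n(x)=x\}.$$
Since $W$ is Lindelöf, each locally constant function $a_n$ has countable range. So $Z'$ is countable, and by $(*)$ it is dense in $Y\cap W$. Countably many such sets $W$ cover $X$. Hence $Y$ is separable. ∎

**Proof of Theorem B(3).** Combine Proposition 3 with Theorem A(2). ∎

**Proof of Theorem B(2).** By Theorem B(3), DLS holds over Cantor space $X=2^{\mathbb N}$.

The coordinate functions define an internal binary sequence $\alpha$. The truth value of $\exists n\;\alpha_n=1$ is $X$ minus the zero sequence. This open set is dense and proper. So $\neg\neg\exists n\;\alpha_n=1$ is valid, while $\exists n\;\alpha_n=1$ is not. Hence MP fails.

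By Tarski's theorem [T], every propositional formula that is not intuitionistically provable is refuted by some assignment of open subsets of Cantor space. This gives the second assertion. ∎

## 6. Independence of the three principles

### 6.1 BDP + BEP does not imply DC

LEM implies both BDP and BEP. So any model of ZF in which DC fails [J] gives this separation.

### 6.2 DC + BEP does not imply BDP

We use Moore's solution of the L space problem [Mo]: *in ZFC there is a zero-dimensional Hausdorff space that is hereditarily Lindelöf and not separable.* (Moore's topology is generated by a family of sets declared to be clopen.)

By Proposition 3, sheaves over this space satisfy DC and BEP, and do not satisfy BDP.

### 6.3 DC + BDP does not imply BEP

We add one point to a ladder space of the kind studied by Stone and Pol [St, P]. Recall that a subset of $\omega_1$ is *nonstationary* if it misses some closed unbounded set, or *club*. A countable union of nonstationary sets is nonstationary.

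Let $Y$ be the set of nonzero countable limit ordinals. For each $\alpha\in Y$ fix a strictly increasing cofinal sequence $c_\alpha:\omega\to\alpha$. Put
$$B(\alpha,n)=\{\beta\in Y:\beta\le\alpha,\ c_\beta{\restriction}n=c_\alpha{\restriction}n\}.$$
These sets decrease with $n$, and $\beta\in B(\alpha,n)$ implies $B(\beta,n)\subseteq B(\alpha,n)$. So they form open neighbourhood bases for a topology on $Y$. It has two basic properties.

- **(i)** For each $n$, the classes of the relation $c_\alpha{\restriction}n=c_\beta{\restriction}n$ partition $Y$ into open sets.
- **(ii)** If $\gamma<\alpha$, then $B(\alpha,n)\subseteq(\gamma,\alpha]$ for all large $n$. Indeed, this holds once $c_\alpha(n-1)>\gamma$.

By (ii), each $Y\cap[0,\gamma]$ is clopen, and $Y\setminus G$ is open for every club $G$. In particular $Y$ is Hausdorff. Together with (i), this shows that each countable set $B(\alpha,n)$ is clopen.

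Call $H\subseteq Y$ *thin* if it is clopen in $Y$ and nonstationary. Thin sets are closed under finite unions, and each $B(\alpha,n)$ is thin. Let
$$X=Y\cup\{\infty\},$$
where $Y$ is an open subspace and the basic neighbourhoods of $\infty$ are the complements of thin sets. Thin sets are clopen in $X$. So $X$ is zero-dimensional and Hausdorff.

**Proposition 4.** $\mathrm{Sh}(X)$ satisfies DC and BDP, and does not satisfy BEP.

*Proof.* **$X$ satisfies (U).** Given an open cover, choose a thin set $H$ such that $X\setminus H$ lies in one member of the cover. Choose a club $G$ disjoint from $H$, with $0\in G$.

The sets $H\cap(\gamma,\gamma')$, for consecutive elements $\gamma<\gamma'$ of $G$, partition $H$ into countable open sets. Each is a countable union of clopen sets that lie in members of the cover. Subtracting predecessors turns this union into an open partition. These partitions, together with $X\setminus H$, give the required refinement.

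**$X$ satisfies (S).** Let $Z$ and $(V_z)_{z\in Z}$ be given. Let $D$ be the set of isolated points of the subspace $Z\cap Y$.

The least ordinal in any nonempty relatively open subset of $Z\cap Y$ is isolated, because initial segments are open. So $D$ is dense in $Z\cap Y$.

For $\alpha\in D$ choose $n_\alpha$ with $B(\alpha,n_\alpha)\cap Z=\{\alpha\}$. For $\alpha,\beta\in D$ we have
$$m\ge\max(n_\alpha,n_\beta)\ \text{ and }\ c_\alpha{\restriction}m=c_\beta{\restriction}m\quad\Longrightarrow\quad\alpha=\beta.\tag{1}$$
Indeed, if $\beta\le\alpha$, the hypotheses put $\beta$ in $B(\alpha,n_\alpha)$.

In particular, $\alpha\mapsto c_\alpha{\restriction}n_\alpha$ is injective on $D$. So there is a function $g:\omega_1^{<\omega}\to\omega_1$ with $g(c_\alpha{\restriction}n_\alpha)=\alpha$ for all $\alpha\in D$. The ordinals closed under $g$ form a club $G$. This club misses $D$, since all entries of $c_\alpha{\restriction}n_\alpha$ are below $\alpha$.

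For $\alpha\in D$ we can therefore choose $m_\alpha\ge n_\alpha$ such that
$$C_\alpha:=B(\alpha,m_\alpha)\subseteq V_\alpha\setminus G.$$
Put $D_m=\{\alpha\in D:m_\alpha=m\}$.

By (1), the sets $C_\alpha$ for $\alpha\in D_m$ lie in distinct classes of the $m$-th partition in (i). So they form a discrete family in $Y$. Their union is clopen in $Y$ and misses $G$, and is therefore thin. Its complement is a neighbourhood of $\infty$, so the family is discrete in $X$.

If $\infty\in Z$, add $\{\infty\}$ as one further set in the sequence $(D_m)$, with a clopen neighbourhood inside $V_\infty$. This proves (S). By Lemma 1, DC and BDP hold.

**BEP fails.** Otherwise, apply Lemma 2 to $V=Y$ at the point $\infty$. We obtain a clopen $W\ni\infty$ and clopen sets $H_n\subseteq Y$ with
$$Y=(X\setminus W)\cup\bigcup_nH_n.$$
A clopen subset of $X$ that omits $\infty$ is contained in a thin set, and so is nonstationary. Hence $Y$ is nonstationary. This is impossible, because $Y$ is a club. ∎

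This completes the proof of Theorem B. It also separates the two quantifiers in the Löwenheim–Skolem theorem itself.

**Corollary 5.** Let DLS$^\exists$ and DLS$^\forall$ be DLS with elementarity restricted to formulas without $\forall$ and without $\exists$, respectively. Then DLS$^\exists$ is equivalent to DC + BEP. Neither DLS$^\exists$ nor DLS$^\forall$ implies the other.

*Proof.* In §4.2, keep only the relevant half of the definition of "tests". This shows that DC + BEP implies DLS$^\exists$, and that DC + BDP implies DLS$^\forall$. By the argument of §4.1, DLS$^\exists$ implies BEP and DLS$^\forall$ implies BDP.

For a total relation $r$, elementarity for the formula $\exists y\,r(x,y)$ gives the conclusion of BDC. So DLS$^\exists$ implies DC, by Theorem A(1). The models of §6.2 and §6.3 give the two non-implications. ∎

## 7. Sharpness at larger sizes

**Proof of Theorem C(3).** DC implies DDC. Composing with the retraction $K\to\mathbb N$ shows that DDC implies DDC$^K$. So the first assertion follows from Theorem C(1).

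For the second, use the basic Fraenkel model $\mathcal F$ [J, Chapter 4]. It consists of the hereditarily finitely supported sets over a countably infinite set $\mathbb A$ of atoms, inside an outer universe satisfying choice. Its logic is classical. DC fails in it, because $\mathbb A$ is infinite and has no countably infinite subset in $\mathcal F$.

Let $K$ be the set of finite lists over $\mathbb N\sqcup\mathbb A$. The maps $n\mapsto(n)$ and $(s,t)\mapsto(|s|)^\frown s^\frown t$ are injections in $\mathcal F$. Classically they have retractions, so $K$ is admissible. BDP$^K$ and BEP$^K$ hold by LEM. It remains to verify DDC$^K$ and BAC$_K$.

Fix a finite set $E$ of atoms, and let $\Gamma$ be the group of permutations fixing $E$ pointwise. Each element of $\mathcal F$ has finite support. So its $\Gamma$-orbit is countable in the outer universe.

*Claim.* If $B\subseteq\mathcal F$ is nonempty, $\Gamma$-invariant and countable in the outer universe, then $\mathcal F$ contains a surjection $K\to B$.

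Enumerate $B=\{b_n:n\in\mathbb N\}$ in the outer universe. For each $n$, choose a list $s_n$ of atoms supporting $b_n$. Define
$$g\big((n)^\frown\pi s_n\big)=\pi b_n\qquad(\pi\in\Gamma),$$
and let $g$ take the value $b_0$ on all other lists. This is well defined, since $\pi s_n=\pi's_n$ implies $\pi b_n=\pi'b_n$. The function $g$ maps onto $B$, and it is supported by $E$ together with the entries of $s_0$. This proves the claim.

Given an instance $(A,R)$ of either principle, let $E$ support $A$ and $R$.

- For BAC$_K$, choose in the outer universe a witness for each of the countably many $k\in K$. Let $B$ be the union of the $\Gamma$-orbits of these witnesses.
- For DDC$^K$, choose in the outer universe a function giving a common $R$-successor for each pair. Let $B$ be the closure of one element of $A$ under this function and under $\Gamma$.

In both cases $B\subseteq A$ satisfies the hypotheses of the claim, and the resulting surjection witnesses the principle. By Theorem C(1), $\mathcal F$ satisfies DLS$_K$, although DC fails. ∎

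**Proof of Theorem C(2).** With $K=\mathbb N$, the models of §6.2 and §6.3 show that neither BDP$^K$ nor BEP$^K$ can be omitted.

For the other two conjuncts we use two classical independence results [J, Chapter 8].

First, ZF + CC does not prove DC. With $K=\mathbb N$, this shows that DDC$^K$ cannot be omitted.

Second, ZF + DC does not prove choice for $\omega_1$-indexed families. In ZF the set $K=\omega_1$ is admissible, and BAC$_K$ implies this choice principle by taking least indices. The other three conjuncts hold in ZF + DC. So BAC$_K$ cannot be omitted. ∎
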